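\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Id}{\mathit{Id}}
\newcommand{\id}{\mathit{id}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fr}[1]{\langle #1 \rangle}
\newcommand{\we}{\mathcal{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\class}[2]{#1\text{-}\mathrm{#2}}

\begin{document}

\title{A direct construction of the Morita model structure on type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Isaev's theorem that Morita equivalences are the weak equivalences of a model structure on the category of type theories with an interval type.
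The proof does not use model structures on categories of models.
It rests on two observations: a homotopy between morphisms of theories is a morphism into the theory with one more point of the interval, and solutions of lifting problems can be transported along the interval.
\end{abstract}

\maketitle

\section{Introduction}

Different presentations of a type theory often have inequivalent categories of models, although they have the same types and terms up to homotopy.
Isaev \cite{morita} introduced Morita equivalences to compare such presentations, and the notion was later used in conservativity results by Bocquet \cite{bocquet} and by Kapulkin and Li \cite{kap-li}.
The main theorem of \cite{morita}, Theorem~3.6, says that Morita equivalences between theories with an interval type, path types, and weak univalence are the weak equivalences of a model structure.
(A model structure on generalized algebraic theories, in which types are compared up to isomorphism rather than homotopy, was recently constructed by Almeida \cite{almeida}.)

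The proof in \cite{morita}, which is the only one known to us, has three substantial ingredients.
The first is the model structure on the category of models of each theory \cite{alg-models}; the 2-out-of-3 property is deduced from that of Quillen equivalences.
The second is a translation of syntax, adapted from \cite[Lemma~3.7]{alg-models}, which deforms every term and preserves theorems.
The third is an existence theorem for model structures in which all objects are fibrant \cite{f-model-structures}.

We give a proof that needs none of the three.
Let $Y[\ii]$ be the theory $Y$ with a new constant $\ii : I$.
A morphism $Y \to Y[\ii]$ is specified on symbols alone, and it deforms all derived operations of $Y$ \emph{together with their premises}.
We show that the lifting property which defines Morita equivalences is invariant under such deformations.
Because the premises may move, this one argument gives both the acyclicity of cell attachments and the difficult case of the 2-out-of-3 property.
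Kan's recognition theorem then applies directly.

Several ideas are borrowed.
The reduction to finitely many premises and the generating trivial cofibrations come from \cite{morita}.
Deforming a cell attachment over the interval, and the connection that we use, go back to \cite{alg-models}.
The formal deduction of the axioms from a cancellation property follows \cite[Section~4]{f-model-structures}.
Lemma~\ref{lem:contr} is a version of Licata's observation that univalence follows from its naive form and a computation rule (see \cite[Theorem~3.5]{orton-pitts}).
The theory $Y[\ii]$ is analogous to the polynomial path object of a differential graded algebra \cite{bousfield-gugenheim}, and its relation to slices is a form of Lambek's functional completeness \cite{lambek}.
We prove everything that we need from this list.

One point of the statement requires care.
A generating cofibration adjoins an operation with given premises and a given type.
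We impose its typing equation under the premises, which is how the generators are used in \cite[Remark~3.4]{morita}.
The definition printed there imposes the equation unconditionally, and Remark~\ref{rem:literal} shows that the theorem fails if this is taken literally.

In section~\ref{sec:morita}, we recall the definitions.
In section~\ref{sec:lines}, we prove the invariance lemmas.
In section~\ref{sec:model}, we construct the model structure.
In section~\ref{sec:conclusion}, we review where the hypotheses were used.

\section{Morita equivalences of theories}
\label{sec:morita}

In this section we fix the notation and reduce the definition of a Morita equivalence to finitely generated free models.

\subsection{Theories with an interval type}

An algebraic dependent type theory \cite{alg-tt} is a partial Horn theory \cite{PHL} whose models are contextual categories with additional partial operations and predicates.
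It has sorts of contexts and of terms of each length, and a type is identified with the context that it ends.
Each symbol has a copy for every length of the ambient context, and function symbols commute with substitution.
We call terms of the Horn theory \emph{expressions}, to distinguish them from terms of a model.

A morphism $f : T \to T'$ sends predicate symbols to formulas and function symbols to restricted expressions $t|_\psi$ (the expression $t$ with its domain cut down by a formula $\psi$), uniformly in the ambient context, so that axioms become theorems.
Provably equal interpretations are identified.
The functor $f^*$ from models of $T'$ to models of $T$ keeps the underlying contextual category and has a left adjoint $f_!$.

Let $T_I = \mathrm{coe}^{l'}_2 + \mathrm{Path} + \mathrm{wUA}$ be the theory of \cite{alg-models}.
It has a type $I$ with two terms, which we denote by $0$ and $1$.
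If $M$ is a model, then the slice $M/I$ consists of the contexts, types, and terms of $M$ whose context begins with a variable $i : I$.
We call an element $a(i)$ of $M/I$ a \emph{line} from $a(0)$ to $a(1)$, and we use the same word for tuples of elements.
Weakening turns an element of $M$ into a \emph{constant} line.
A \emph{map} $A \to A'$ between types over $\Gamma$ is a term $\Gamma, x : A \vdash u : A'$.
We use the following rules of $T_I$.
\begin{itemize}
\item[(P)] The operations $\pth(i.\,a(i))$ and $p \at i$ are inverse bijections between lines of terms from $a$ to $a'$ whose type is constant and terms $p : \Id(a,a')$.
We write $\refl(a)$ for $\pth(i.\,a)$.
\item[(C)] Given $i : I, \Delta(i) \vdash D(i)$ and $\Delta(0) \vdash d : D(0)$, coercion gives a term $i : I, \Delta(i) \vdash d(i) : D(i)$ such that $d(0) = d$.
\item[(U)] If a map $v : A' \to A$ over $\Gamma$ has a two-sided inverse up to $\Id$, then there are a line $E(i)$ of types over $\Gamma$ and a line of maps $e(i) : A' \to E(i)$ going from $(A',\id)$ to $(A,v)$.
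\end{itemize}
In the last rule, $E$ is the type $\mathit{iso}$ and $e$ is coercion along it (see also \cite[Section~4]{interval}).

From now on, a \emph{theory} is an $I$-stable algebraic dependent type theory under $T_I$.
Here $I$-stability means that the axioms remain valid after prefixing $i : I$ to all contexts; equivalently, $M/I$ is a model whenever $M$ is.
Note that $f^*(N/I) = f^*(N)/I$.
Weakening and substitution for $i$ commute with all function symbols.
We never assume that they preserve predicates.

\subsection{Morita equivalences}

The \emph{boundary} $\partial a$ of a type $a$ is its context, and the boundary of a term is its type.
We call $a$ a \emph{filler} of $\partial a$.
A boundary is always given together with the sort of its fillers.

A \emph{telescope} over $T$ is a list $\Phi = (x_1 : B_1, \ldots, x_k : B_k)$, where $B_m$ is an expression in $x_1, \ldots, x_{m-1}$ whose definedness follows from the equations $\partial x_l = B_l$ for $l < m$.
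We identify telescopes whose entries are provably equal under these equations.
An \emph{instance} of $\Phi$ in a model is a tuple that satisfies all $k$ equations.
The free model $T\fr{\Phi}$ on an instance consists of the expressions that are provably defined under these equations, modulo provable equality \cite{PHL}.
We write $a[y]$ for the value of $a \in T\fr{\Phi}$ at an instance $y$.
Since expressions contain no predicates, weakening and substitution for $i$ preserve instances and values.

A morphism $f : T \to T'$ sends $\Phi$ to a telescope $f\Phi$; the restrictions that occur in $f(B_m)$ are provable and can be dropped.
Instances of $f\Phi$ in $N$ are instances of $\Phi$ in $f^*N$.
Thus $f_!(T\fr{\Phi}) = T'\fr{f\Phi}$, and the unit of the adjunction is the map
\[ f_\Phi : T\fr{\Phi} \to T'\fr{f\Phi}, \qquad a \mapsto fa. \]

A \emph{homotopy} from a term $a$ to a term $a'$ of the same type is a term of $\Id(a,a')$.
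A homotopy from a type $A$ to a type $A'$ over the same context consists of maps $u : A \to A'$ and $v, w : A' \to A$ and homotopies $p$ from $\id$ to $vu$ and $q$ from $\id$ to $uw$.
We write $a \sim a'$ if there is a homotopy from $a$ to $a'$.
(The paths are oriented the other way in \cite{morita}, which gives the same relation by Lemma~\ref{lem:homotopy}.)
A \emph{based homotopy} on a type or term $a$ is a pair $(a',h)$, where $h$ is a homotopy from $a$ to $a'$.
The \emph{trivial} one has $a' = a$ and consists of identity maps and $\refl$.

A \emph{problem} for a map of models $F : M \to N$ is a pair $(B,c)$, where $B$ is a boundary in $M$ and $c$ is a filler of $FB$.
A \emph{solution} is a filler $a$ of $B$ together with a homotopy from $Fa$ to $c$.
The map $F$ is a \emph{weak equivalence} if every problem has a solution.
A model is \emph{cofibrant} if it is a retract of a cell complex, that is, of a model obtained from the initial one by freely adjoining a well-ordered family of fillers.

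\begin{defn}[{\cite[Definition~2.4]{morita}}]
A morphism of theories $f$ is a \emph{Morita equivalence} if the unit $\eta_M : M \to f^* f_! M$ is a weak equivalence for all cofibrant $M$.
We denote the class of such morphisms by $\we$.
\end{defn}

\begin{prop}
\label{prop:finite}
A morphism $f : T \to T'$ belongs to $\we$ if and only if $f_\Phi$ is a weak equivalence for every telescope $\Phi$.
\end{prop}
\begin{proof}
The condition is necessary since $T\fr{\Phi}$ is a cell complex.
Conversely, let $M$ be a cell complex with generators $x_\alpha$ and relations $\partial x_\alpha = B_\alpha$.
The expression $B_\alpha$ and a chosen derivation of its definedness involve finitely many earlier generators.
By well-foundedness, every finite set of generators lies in a finite set closed under this dependency, and such a set forms a telescope.
Hence $M$ is a directed colimit of models $T\fr{\Phi}$.
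Directed colimits of models are computed on underlying sets, so every problem for $\eta_M$ comes from a problem for some $f_\Phi$ and can be solved there.
Finally, a retract of a weak equivalence is a weak equivalence: we push a problem forward along the inclusion and its solution back along the retraction.
\end{proof}

We will use this description of $\we$ without further mention.

\begin{remark}
We will not need the description of $\we$ in terms of Quillen equivalences \cite[Proposition~2.5]{morita}, but we recall why it holds.
Suppose that both categories of models carry (left semi-)model structures with the above weak equivalences, generated by adjoining fillers and adjoining based homotopies.
Since $f^*$ does not change types, terms, or $\Id$, it preserves and reflects fibrations and weak equivalences.
The transpose of $G : f_!M \to N$ is $f^*G \circ \eta_M$.
So a Morita equivalence induces a Quillen equivalence, and the converse follows by taking $G$ to be a fibrant replacement.
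This argument uses only the type former $\Id$.
\end{remark}

\section{Lines and lifting properties}
\label{sec:lines}

In this section we construct the lines that we will need and show that solutions of problems can be moved along lines.

\subsection{Lines in a model}

\begin{lem}
\label{lem:ext}
Let $B(i)$ be a line of boundaries.
Every filler $a$ of $B(0)$ extends to a filler $a(i)$ of $B(i)$ with $a(0) = a$.
\end{lem}
\begin{proof}
For terms, this is (C).
Let $a$ be a type, so that $B(i)$ is a context, and write $B(0) = (y_1 : A_1, \ldots, y_n : A_n)$.
We construct a substitution $\rho$ from $(i : I, B(i))$ to $B(0)$ which is the identity at $i = 0$.
Given $\rho_1, \ldots, \rho_{m-1}$, the type $A_m[\rho_1, \ldots, \rho_{m-1}]$ has the term $y_m$ at $i = 0$, and (C) extends this term to $\rho_m$.
Now let $a(i)$ be the result of substituting $\rho$ in $a$.
\end{proof}

We can apply this lemma to a tuple one component at a time.
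In particular, if an initial segment of an instance of a telescope has been extended to a line of instances, then the remaining components can be extended too.
The same holds for the components of a homotopy.

In the initial model of $T_I$, extend $\refl(0)$ to a term $k : I \vdash \omega(k) : \Id(k,0)$ and let $k \setminus i = \omega(k) \at i$.
This operation plays the role of $k(1-i)$:
\[ k \setminus 0 = k, \qquad k \setminus 1 = 0, \qquad 0 \setminus i = 0. \]
In particular, every line $a(i)$ has a \emph{reverse} $a(1 \setminus i)$, which goes from $a(1)$ to $a(0)$.

\begin{lem}
\label{lem:homotopy}
Homotopy is an equivalence relation on the fillers of a boundary.
If $F$ is a weak equivalence, $\partial a = \partial a'$, and $Fa \sim Fa'$, then $a \sim a'$.
\end{lem}
\begin{proof}
By (P), homotopies of terms are lines of constant type.
Constant lines give reflexivity and reverses give symmetry.
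For transitivity, given $p : \Id(a,a')$ and a line $b(i)$ from $a'$ to $a''$, extend $p$ along $\Id(a,b(i))$ and evaluate at $1$.
If $c : \Id(Fa,Fa')$, then a solution of the problem $(\Id(a,a'),c)$ shows that $a \sim a'$.

Lines of maps can be composed with maps on either side.
Hence the types over a context and the homotopy classes of maps form a category, in which two types are isomorphic exactly when they are homotopic.
The functor that $F$ induces between these categories is full by definition and faithful by the previous paragraph.
This proves both claims for types.
\end{proof}

\begin{cor}
\label{cor:easy}
Let $f$ and $g$ be composable morphisms of theories such that $g \in \we$.
Then $f \in \we$ if and only if $gf \in \we$.
Also, $\we$ is closed under retracts.
\end{cor}
\begin{proof}
We have $(gf)_\Phi = g_{f\Phi} \circ f_\Phi$.
If $f \in \we$, then we solve a problem for this composite in two steps and use transitivity.
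If $gf \in \we$ and $(B,c)$ is a problem for $f_\Phi$, then there is a filler $a$ of $B$ such that $gfa \sim gc$, and so $fa \sim c$.
Finally, if $f$ is a retract of $f'$, then $f_\Phi$ is a retract of $f'_{\Phi'}$, where $\Phi'$ is the image of $\Phi$.
\end{proof}

\begin{lem}
\label{lem:contr}
Every based homotopy on $a$ is joined to the trivial one by a finite chain of lines of based homotopies, along which $a$ is constant.
\end{lem}
\begin{proof}
If $a$ is a term and $p : \Id(a,a')$, then
\[ \bigl(\, p \at (1 \setminus i),\ \pth(k.\, p \at (k \setminus i)) \,\bigr) \]
is a line from $(a',p)$ to $(a,\refl(a))$.

Let $(A',u,v,w,p,q)$ be a based homotopy on a type $A$.
Then $u$ is a two-sided inverse of $v$ up to homotopy, so (U) applies to $v$ and gives a line $(E(i), e(i)u)$ from $(A',u)$ to $(A,vu)$.
The reverse of $p$ gives a line from $(A,vu)$ to $(A,\id)$.
Extend the other four components along these two lines in turn.
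We arrive at a tuple $(A,\id,v',w',p',q')$, in which $(v',p')$ and $(w',q')$ are based homotopies on the term $\id$.
The case of terms contracts both of them.
\end{proof}

\subsection{Invariance of lifting properties}

A \emph{line of problems} for $F : M \to N$ is a problem for the induced map $M/I \to N/I$.

\begin{lem}
\label{lem:problems}
If one end of a line of problems has a solution, then so does the other.
\end{lem}
\begin{proof}
Let $(B(i),c(i))$ be the line.
Reversing it if necessary, we may assume that $(B(0),c(0))$ has a solution $(a,h)$.
Extend $a$ to a filler $a(i)$ of $B(i)$, extend $h$ to a homotopy $h(i)$ from $Fa(i)$ to $c(i)$, and evaluate at $1$.
\end{proof}

Next, we let the telescope vary.
A \emph{family of telescopes} is a telescope $(r : I, \Phi(r))$ whose first variable stands for a closed term of type $I$.

\begin{lem}
\label{lem:telescopes}
Let $g : Y \to Z$ be a morphism of theories and let $(r : I, \Phi(r))$ be a family of telescopes over $Y$.
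If $g_{\Phi(1)}$ is a weak equivalence, then so is $g_{\Phi(0)}$.
\end{lem}
\begin{proof}
Let $(r,y)$ be the generic instance in $Y\fr{r : I, \Phi(r)}$.
Extend $y$ to a line $\tau_r(y)$ of instances of $\Phi(r \setminus i)$.
It ends at an instance $t_r(y)$ of $\Phi(0)$.
Since $\tau$ and $t$ are tuples of elements of a free model, they can be evaluated at any instance $(r,y)$ in any model of $Y$.

Write $F : M \to N$ for $g_{\Phi(0)}$ and let $x$ be the generic instance of $\Phi(0)$ in $M$.
Extend $x$ to a line $x(i)$ of instances of $\Phi(i)$.
We obtain two lines of instances of the fixed telescope $\Phi(0)$:
\[ x \xrightarrow{\quad \tau_0(x) \quad} t_0(x) \xrightarrow{\quad t_i(x(i)) \quad} t_1(x(1)). \]
For the first one, we use that $0 \setminus i = 0$.
The second one is the value of $t$ at the instance $(i,x(i))$ in the model $M/I$.

Let $(B,c)$ be a problem for $F$.
Every instance $y$ of $\Phi(0)$ in $M$ gives a problem $P(y) = (B[y],c[Fy])$ for $F$, and $P(x) = (B,c)$.
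Since $M/I$ and $N/I$ are models of $Y$ and $Z$, the same formula takes lines of instances to lines of problems.
By Lemma~\ref{lem:problems}, it remains to solve $P(t_1(x(1)))$.
Let $z$ be the generic instance of $\Phi(1)$.
By assumption, the problem $(B[t_1(z)], c[g\,t_1(z)])$ for $g_{\Phi(1)}$ has a solution $(a,h)$.
Then $(a[x(1)],h[Fx(1)])$ solves $P(t_1(x(1)))$.
\end{proof}

\section{Model structure on theories}
\label{sec:model}

In this section we define the generating maps, prove a cancellation property for them, and deduce the theorem.

\subsection{Generating maps}

\begin{prop}
\label{prop:presentable}
The category of theories is locally presentable.
\end{prop}
\begin{proof}
The colimit of a diagram is presented by the symbols and axioms of all its theories, with the copies of $T_I$ identified, and by axioms that identify each symbol, in every context, with its images under the arrows of the diagram.
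It is $I$-stable because the functors $f^*$ commute with slicing.

Call a theory countable if it has countably many symbols and axioms.
An interpretation of such a theory, or an equality of two interpretations, is witnessed by countably many finite expressions and derivations.
Hence countable theories are $\aleph_1$-presentable.
Every countable set of symbols and axioms of a theory lies in a countable subtheory: add whatever is used to interpret $T_I$ and to derive the structural and stability conditions, and repeat this $\omega$ times.
Thus every theory is an $\aleph_1$-directed colimit of countable ones.
\end{proof}

When we extend a theory, it is understood that new symbols have copies in all contexts and commute with substitution, and that new axioms are imposed over each context $I^n$, $n \geq 0$.

Given a telescope $\Theta$ over $T$ with variables $x$ and a boundary $B \in T\fr{\Theta}$, let $T[\sigma]$ be $T$ with a new function symbol $\sigma$ and the axiom
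\[ \Theta \vdash \partial \sigma(x) = B. \]
If $f : T \to T'$ is a morphism, then every filler of $fB$ in $T'\fr{f\Theta}$ gives an extension of $f$ to $T[\sigma]$: we send $\sigma$ to an expression that represents the filler.
The axiom holds over $I^n$ since $T'$ is $I$-stable.

For each list of $k+1$ sorts of fillers, let $U$ be $T_I$ with function symbols $\beta_1, \ldots, \beta_{k+1}$ and axioms saying that $\Theta = (x_m : \beta_m(x_1, \ldots, x_{m-1}))_{m \leq k}$ is a telescope and that $B = \beta_{k+1}(x)$ is defined under $\Theta$.
Let $V = U[\sigma]$, and let $\I$ be the set of the inclusions $U \to V$.
Every telescope with a boundary over a theory $T$ is the image of $(\Theta,B)$ under a morphism $U \to T$, and the pushouts of maps in $\I$ are the extensions $T \to T[\sigma]$.

Let $C = V[\sigma',h]$ be obtained by adjoining in this way a second filler $\sigma'(x)$ of $B$ and then the one or five components of a homotopy $h(x)$ from $\sigma(x)$ to $\sigma'(x)$.
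Let $\J$ be the set of the inclusions $V \to C$.
Each of them is a relative $\I$-cell complex and has a retraction given by the trivial based homotopy.

\begin{remark}
\label{rem:literal}
The codomain of a generator, as printed in \cite{morita}, is the quotient $V'$ of $V$ in which $\partial\sigma$ and $\beta_{k+1}$ are equal as partial functions, even outside $\Theta$.
The maps $U \to V'$ cannot all be cofibrations in a model structure with weak equivalences $\we$ in which all objects are fibrant.

Indeed, let $T$ be $T_I$ with a reflexive relation $R$ on types over a common context that is preserved by substitution, and let $f : T \to T_I$ interpret $R$ as equality.
The model $f^*(T_I\fr{f\Phi})$ has the universal property of $T\fr{\Phi}$, so $f \in \we$.
Take the telescope that consists of a closed type $A$ and a term $x : A$.
The assignments $\beta_3 \mapsto A|_{R(A,\partial x)}$ and $\sigma \mapsto x|_{A = \partial x}$ define a commutative square from $U \to V'$ to $f$.
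In such a model structure, $f$ would be a split monomorphism followed by a trivial fibration, so $U \to T$ would extend to $V'$.
Then $A$ would have a term whenever $R(A,\partial x)$ holds.
This fails in the model whose types are truth values, with $R$ always true, $A$ false, and $x = 0$.
\end{remark}

The extension of a morphism given by a filler depends on the chosen expression.
The next lemma shows that this choice is invisible in free models.

\begin{lem}
\label{lem:choice}
Let $X \to Y = X[\sigma',h]$ be a pushout of a map in $\J$ with telescope $\Theta$.
Suppose that $f, f' : Y \to Z$ agree on $X$ and send $(\sigma'(x),h(x))$ to the same tuple in $Z\fr{f\Theta}$.
Then $f\Phi = f'\Phi$ and $f_\Phi = f'_\Phi$ for every telescope $\Phi$ over $Y$.
\end{lem}
\begin{proof}
For a model $N$ of $Z$, the models $f^*N$ and $f'^*N$ differ only in the new operations.
Let $N'$ be obtained by restricting each of these operations to the arguments at which its two interpretations are defined and equal.
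These sets of arguments are closed under substitution.
They contain the instances of $\Theta$ in every $N/I^n$, since $N/I^n$ is a model of $Z$.
Thus $N'$ is a model of $Y$, and the identity is a homomorphism from $N'$ to both $f^*N$ and $f'^*N$.
By induction on the length of $\Phi$, the three models have the same instances of $\Phi$, and each element of $Y\fr{\Phi}$ takes the same values in all three.
Taking $N$ to be free gives the claim.
\end{proof}

\subsection{Model structure}

\begin{lem}
\label{lem:cancel}
Let $j : X \to Y$ be a relative $\J$-cell complex and let $g : Y \to Z$ be a morphism.
If $gj \in \we$, then $g \in \we$.
\end{lem}
\begin{proof}
We argue by transfinite induction on the number of cells.
At a limit stage, a telescope and a boundary involve finitely many symbols and axioms, so every problem comes from an earlier stage and can be solved there.
Thus we may assume that $Y = X[\sigma',h]$ is obtained by adjoining one based homotopy on an element $a \in X\fr{\Theta}$.
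Let $s : Y \to X$ be the retraction given by the trivial based homotopy.

Let $Y[\ii]$ be $Y$ with a constant $\ii : I$, and let $\ev_0, \ev_1 : Y[\ii] \to Y$ send $\ii$ to $0$ and $1$.
A model of $Y[\ii]$ is a model of $Y$ with a closed term of type $I$.
Lemma~\ref{lem:contr}, applied in $Y\fr{\Theta}$, gives a chain of $n$ lines from $(\sigma'(x),h(x))$ to the trivial based homotopy on $a$.
Substituting $\ii$ for $i$ in the $m$-th line, we get a based homotopy on $a$ in $Y[\ii]\fr{\Theta}$ and hence a morphism
\[ H_m : Y \to Y[\ii] \]
under $X$.
Let $f_0 = \id_Y$ and $f_m = \ev_1 H_m$.
By Lemma~\ref{lem:choice}, on telescopes and free models $\ev_0 H_m$ acts as $f_{m-1}$ and $f_n$ acts as $js$.

First, we show that $g_\Phi$ is a weak equivalence when $\Phi = j\Psi$ for a telescope $\Psi$ over $X$.
Let $M = Y\fr{\Phi}$ and let $(B,c)$ be a problem for $g_\Phi$.
Since $H_m$ fixes $\Phi$, the boundary $H_m B$ lies in $Y[\ii]\fr{\Phi}$.
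Regard $M/I$ as a model of $Y[\ii]$ in which $\ii$ is the variable $i$.
The value of $H_m B$ at the weakening of the generic instance is then a line in $M$ from $f_{m-1}B$ to $f_m B$.
Extending $c$ along the images of these lines in turn, we join $(B,c)$ to a problem $(jsB,c')$ by a chain of lines of problems.
The problem $(sB,c')$ for $(gj)_\Psi$ has a solution $(b,h')$, and $(jb,h')$ solves $(jsB,c')$.
By Lemma~\ref{lem:problems}, $(B,c)$ has a solution.

Now, let $\Phi$ be any telescope over $Y$.
Replacing the constant $\ii$ in $H_m\Phi$ with a variable $r : I$, we get a family of telescopes over $Y$ that goes from $f_{m-1}\Phi$ to $f_m\Phi$.
The previous paragraph applies to $f_n\Phi = j(s\Phi)$.
Applying Lemma~\ref{lem:telescopes} $n$ times, we conclude that $g_\Phi$ is a weak equivalence.
\end{proof}

We use Kan's recognition theorem \cite[Theorem~2.1.19]{hovey} in the following form.
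Let $\I$ and $\J$ be sets of maps in a locally presentable category, and let $\we$ be a class of maps that contains the identities, is closed under retracts, and has the 2-out-of-3 property.
If
\[ \class{\I}{inj} = \we \cap \class{\J}{inj} \qquad \text{and} \qquad \class{\J}{cell} \subseteq \we \cap \class{\I}{cof}, \]
then there is a model structure with weak equivalences $\we$, generating cofibrations $\I$, and generating trivial cofibrations $\J$.

\begin{thm}
\label{thm:main}
The category of $I$-stable algebraic dependent type theories under $T_I$ has a model structure whose weak equivalences are the Morita equivalences and whose cofibrations are generated by $\I$.
Its trivial cofibrations are generated by $\J$, and every object is fibrant.
\end{thm}
\begin{proof}
Let $g : Y \to Z$ be in $\class{\I}{inj}$.
Every problem $(B,c)$ for a map $g_\Phi$ gives a square from some $U \to V$ to $g$, and a diagonal gives a filler $a$ of $B$ such that $ga = c$.
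So $g \in \we$, and $g \in \class{\J}{inj}$ since $\J \subseteq \class{\I}{cell}$.
Conversely, let $g \in \we \cap \class{\J}{inj}$ and consider a square formed by $u : U \to Y$ and $v : V \to Z$.
Let $(a,h)$ solve the problem $(uB, v\sigma(x))$.
The filler $a$ gives an extension $w : V \to Y$ of $u$.
Extend $gw$ to $C$ using $v(\sigma)$ for $\sigma'$ and $h$ for the homotopy.
This morphism lifts to an extension $C \to Y$ of $w$, whose restriction to the copy $U[\sigma']$ of $V$ is a diagonal of the square.
Thus $\class{\I}{inj} = \we \cap \class{\J}{inj}$.

Since the maps in $\J$ have retractions, every theory is $\J$-injective.
Hence every $j \in \class{\J}{cell}$ has a retraction $s$.
As $sj = \id$, Lemma~\ref{lem:cancel} gives $s \in \we$, and Corollary~\ref{cor:easy} gives $j \in \we$.
Thus $\class{\J}{cell} \subseteq \we \cap \class{\I}{cof}$.

By Proposition~\ref{prop:presentable} and Corollary~\ref{cor:easy}, it remains to show that $f \in \we$ and $gf \in \we$ imply $g \in \we$.
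By the small object argument, $f = qj$ with $j \in \class{\J}{cell}$ and $q \in \class{\J}{inj}$.
Lemma~\ref{lem:cancel} shows that $q$ and $gq$ belong to $\we$.
So $q \in \class{\I}{inj}$, and every map $q_\Psi$ lifts fillers strictly.
By induction on the length of a context, $q_\Psi$ is surjective on boundaries.
By induction on the length of a telescope, every telescope over the codomain of $q$ therefore has the form $q\Psi$.
Hence every problem that we have to solve is a problem $(qB,c)$ for some $g_{q\Psi}$.
If $(a,h)$ solves $(B,c)$ for $(gq)_\Psi$, then $(qa,h)$ is the required solution.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We obtained the Morita model structure from one cancellation property, Lemma~\ref{lem:cancel}, and each hypothesis has a definite role in its proof.
Local coercion extends fillers along lines, and $I$-stability allows us to evaluate derived operations on lines.
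Weak univalence is used once, to contract a based homotopy on a type in Lemma~\ref{lem:contr}.
We did not use heterogeneous path types, fillers for higher cubes, or any condition on predicate symbols.

\end{document}
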